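# A short proof that cartesian cubical sets with one connection present spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo and Sattler proved that triangulation is a Quillen equivalence from the cubical-type model structure on cartesian cubical sets with one connection to the Kan–Quillen model structure. We give a short, elementary proof. A partial section of a fibration is extended one minimal cell at a time. If the cell is not a simplex, one open-box filling extends the section, so the only obstructions are simplicial. The proof uses no Reedy theory. It also constructs the model structure, without universes or the fibration extension property.

## 1. Introduction

### The theorem

A *semilattice* is a poset with binary joins. Semilattice maps preserve binary joins, but need not preserve least or greatest elements. Write $[n]=\{0<\dots<n\}$, and let $\square$ be the full subcategory of semilattices on the cubes $[1]^n$, $n\ge 0$. A map $[1]^n\to[1]$ is a constant or a join of coordinates. Thus $\square$ is the cartesian cube category with one connection, denoted $\square_\vee$ in [CS].

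Let $\mathrm{cSet}$ be the category of presheaves on $\square$, and let $I$ be the presheaf represented by $[1]$. A *box inclusion* is a map
$$
(I\times A)\cup(\{\epsilon\}\times B)\ \hookrightarrow\ I\times B,\qquad A\subseteq B,\quad \epsilon\in\{0,1\}.
$$
A *fibration* is a map that lifts against (has the right lifting property with respect to) all box inclusions. *Triangulation* $T\colon \mathrm{cSet}\to\mathrm{sSet}$ is the colimit-preserving extension of $[1]^n\mapsto(\Delta^1)^n$. Write $N$ for its right adjoint.

**Theorem.** *There is a model structure on $\mathrm{cSet}$ whose cofibrations are the monomorphisms and whose fibrations are as above. Its weak equivalences are the maps that $T$ sends to weak homotopy equivalences. The adjunction $T\dashv N$ is a Quillen equivalence with the Kan–Quillen model structure. Moreover, $T$ has a left adjoint $L$, and $L\dashv T$ is also a Quillen equivalence.*

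Cofibrations and fibrations determine a model structure, so this is the cubical-type model structure of [CS, Theorem 4.34]. The assertion about $T\dashv N$ is the main theorem of that paper [CS, Theorem 7.8].

### Previous work

The theorem is due to Cavallo and Sattler. Theirs is the only earlier proof I know of, and it is the one cited in their recent application [CS26]. It has three parts.

1. The model structure is obtained from a recognition theorem for premodel structures and a fibrant universe of fibrations [CS, §§3, 4.2]. This builds on [Sa17, CMS, Aw].
2. Splitting idempotents in $\square$ gives Quillen adjunctions $L\dashv T\dashv N$ [CS, §§4.3–4.4]. This follows Sattler [Sa18] and Streicher–Weinberger [SW], who treated cubes with two connections.
3. The counit $LTX\to X$ is shown to be a weak equivalence by cellular induction [CS, §§5–7.1].

The third part is the main difficulty, because neither $\square$ nor its idempotent completion is a Reedy category. Cavallo and Sattler develop a theory of relatively elegant Reedy categories and apply it to categories of finite algebras. They deduce that every cubical set is built by homotopy colimits from automorphism quotients of nerves of finite semilattices.

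An analogous theorem for cartesian cubes without connections, using equivariant fibrations, is proved in [ACCRS].

### What is new

The contribution is the proof. Its core is a direct argument for the following statement (Proposition 5):

> A fibration that lifts against boundaries of simplices lifts against all monomorphisms.

This rests on two short lemmas about finite semilattices, and it replaces part 3. Together with an explicit horn filler, it also makes part 1 unnecessary. From part 2 we keep the idea of splitting idempotents, but we do not need to classify the resulting objects. No result of [CS] is used.

The argument is classical, as is the proof of the equivalence in [CS]. It does not replace their *constructive* construction of the model structure, which is a separate result.

### Standard facts used

Besides elementary category theory, we use the following.

**(S1)** Simplicial sets carry the Kan–Quillen model structure [Q, §II.3]. Its cofibrations are the monomorphisms. Its fibrations and trivial fibrations are the maps lifting against all $\Lambda^n_k\subset\Delta^n$ and all $\partial\Delta^n\subset\Delta^n$, respectively. Box inclusions formed with $\Delta^1$ in place of $I$ are trivial cofibrations [GZ, §IV.2].

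**(S2)** In a presheaf category there is a set $M$ of monomorphisms such that any map lifting against $M$ lifts against all monomorphisms [Ci, Proposition 1.2.27]. By the small object argument, any set $J$ of maps generates a weak factorization system. Its left class consists of the retracts of transfinite composites of pushouts of maps in $J$ [Ho, §2.1.2].

**(S3)** If every object of a small category is a retract of an object of a given full subcategory, then restriction to that subcategory is an equivalence of presheaf categories [BD].

## 2. Retracts of cubes

Let $\mathcal C$ be the essentially small category of semilattices that are retracts of cubes, with all semilattice maps. Its objects are finite and nonempty. It is closed under finite products and under images of idempotent endomorphisms. For a semilattice map $f$, the word "surjective" and the notation $\operatorname{im}f$ refer to underlying sets.

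The chain $[n]$ is a retract of $[1]^n$: send $j$ to the vector of $j$ ones followed by zeros, and send a vector $v$ to $\max(\{0\}\cup\{i:v_i=1\})$. Every monotone map from a chain to a semilattice preserves joins. Hence $\Delta$ is a full subcategory of $\mathcal C$.

By (S3), we may regard cubical sets as presheaves on $\mathcal C$, and we do so from now on. We identify $P\in\mathcal C$ with its representable presheaf, and elements of $X(P)$ with maps $P\to X$.

Restriction along $\Delta\subset\mathcal C$ preserves colimits and sends $[1]^n$, naturally, to its nerve $(\Delta^1)^n$. So this restriction is $T$. It follows that $T$ has both adjoints, $L\dashv T\dashv N$, given by Kan extension. Since $\Delta\subset\mathcal C$ is full, the unit $K\to TLK$ and the counit $TNK\to K$ are isomorphisms.

The objects of $\mathcal C$ are projective, a classical fact (cf. [HK]).

**Lemma 1.** *Let $P\in\mathcal C$, and let $g\colon P\to R$ and $f\colon Q\to R$ be semilattice maps with $\operatorname{im}g\subseteq\operatorname{im}f$. Then $g=fs$ for some semilattice map $s\colon P\to Q$. In particular, every surjection in $\mathcal C$ has a section.*

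*Proof.* The property passes to retracts, so assume $P=[1]^n$, with atoms $e_1,\dots,e_n$. Choose preimages $q_0,q_1,\dots,q_n\in Q$ of $g(0),g(e_1),\dots,g(e_n)$, and put $s(v)=q_0\vee\bigvee_{v_i=1}q_i$. ∎

**Boundaries and horns.** Let $\partial P\subset P$ be the subpresheaf of non-surjective maps $Q\to P$. Let $F_i\subset[n]$ be the subpresheaf of maps that miss $i$. Then $\partial[n]=\bigcup_iF_i$. For $n\ge1$ and $0\le k\le n$, put $\Lambda_k[n]=\bigcup_{i\ne k}F_i$.

**Lemma 2.** *The functor $L$ sends $\partial\Delta^n\subset\Delta^n$ to $\partial[n]\subset[n]$, and $\Lambda^n_k\subset\Delta^n$ to $\Lambda_k[n]\subset[n]$.*

*Proof.* Let $K\subseteq\Delta^n$. The set $(LK)(Q)$ consists of pairs $(\sigma,f)$ with $\sigma\in K_m$ and $f\colon Q\to[m]$, modulo the relations $(\sigma\alpha,f)\sim(\sigma,\alpha f)$ for $\alpha$ in $\Delta$. The map $LK\to L\Delta^n=[n]$ sends $(\sigma,f)$ to $\sigma f$.

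Using the relations, we can first make $f$ surjective and then, keeping it surjective, make $\sigma\colon[m]\to[n]$ injective. The resulting pair is the image factorization of $\sigma f$, so it is determined by $\sigma f$. Thus $LK$ is the subpresheaf of $[n]$ consisting of the maps whose image spans a simplex of $K$. ∎

**Homotopies.** For $P\in\mathcal C$ and $b\in P$, define a semilattice map
$$
h_b\colon [1]\times P\to P,\qquad h_b(0,a)=a,\qquad h_b(1,a)=a\vee b .
$$
We also regard it as a map of presheaves $I\times P\to P$. For $f\colon Q\to P$ and $c\in Q$, we have
$$
h_{f(c)}\circ(I\times f)=f\circ h_c. \tag{1}
$$
If $b$ is comparable with every element of $P$, then $a\vee b\in\{a,b\}$ for all $a$. In that case, for every map $(t,f)\colon Q\to[1]\times P$,
$$
\operatorname{im}\bigl(h_b\circ(t,f)\bigr)\subseteq\operatorname{im}f\cup\{b\}. \tag{2}
$$

## 3. The only obstructions are simplicial

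We first find a missing cell whose whole boundary is present.

**Lemma 3.** *Let $A\subsetneq X$ be cubical sets. There are $P\in\mathcal C$ and $x\colon P\to X$ with $x^{-1}(A)=\partial P$. That is, for $f\colon Q\to P$ in $\mathcal C$, we have $xf\notin A$ if and only if $f$ is surjective.*

*Proof.* Fix $z\in X(R)\setminus A(R)$ for some $R\in\mathcal C$. Among the maps $g\colon P\to R$ in $\mathcal C$ with $zg\notin A$, choose one that minimizes first $|\operatorname{im}g|$ and then $|P|$. Put $x=zg$.

If $f$ is surjective, it has a section. Then $xf\in A$ would imply $x\in A$, so $xf\notin A$.

Conversely, suppose $xf\notin A$. Minimality of $|\operatorname{im}g|$ gives $\operatorname{im}(gf)=\operatorname{im}g$. By Lemma 1, $g=gfs$ for some $s\colon P\to Q$. Since $P$ is finite, some power $e=(fs)^m$ with $m\ge1$ is idempotent, and $g=ge$. So $g$ factors through its restriction $g'$ to $\operatorname{im}e\in\mathcal C$. Hence $zg'\notin A$ and $\operatorname{im}g'=\operatorname{im}g$. Minimality of $|P|$ now forces $\operatorname{im}e=P$, so $f$ is surjective. ∎

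Next, the boundary of a cell that is not a simplex behaves like a horn.

**Lemma 4.** *Suppose $P\in\mathcal C$ is not a chain. There is an element $b\in P$, fixed by every automorphism of $P$, such that $h_b$ maps $(I\times\partial P)\cup(\{1\}\times P)$ into $\partial P$.*

*Proof.* Let $S$ be the nonempty set of elements that are incomparable with some element of $P$, and put $b=\bigvee S$. Every automorphism preserves $S$, and so fixes $b$. An element incomparable with $b$ would lie in $S$, hence below $b$, which is absurd. So $b$ is comparable with every element, and $b\notin S$.

The image of $h_b(1,-)$ lies above $b$, so it misses $S$. Hence $h_b$ maps $\{1\}\times P$ into $\partial P$.

Since $b$ is a join of other elements, a non-surjective map $f\colon Q\to P$ must miss some element $a\neq b$. By (2), $h_b\circ(t,f)$ also misses $a$, for every $t\colon Q\to[1]$. Hence $h_b$ maps $I\times\partial P$ into $\partial P$. ∎

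For example, if $P=[1]^2$, then $b=(1,1)$ and $\partial P$ is the union of the two triangles of the square.

**Proposition 5.** *A fibration that lifts against $\partial[n]\subset[n]$ for all $n\ge0$ lifts against all monomorphisms.*

*Proof.* The hypotheses are stable under pullback. It therefore suffices to show that if $p\colon E\to X$ satisfies them, then every section $u\colon A\to E$ of $p$ over a subpresheaf $A\subseteq X$ extends to $X$. By Zorn's lemma, we may assume that $u$ has no proper extension.

Suppose $A\ne X$, and take $x\colon P\to X$ as in Lemma 3. We will construct $v\colon P\to E$ with $pv=x$ such that:

- **(a)** $vf=u(xf)$ whenever $f\colon Q\to P$ is not surjective;
- **(b)** $vf=vg$ whenever $f,g\colon Q\to P$ are surjective and $xf=xg$.

Since $x^{-1}(A)=\partial P$, these conditions say that $xf\mapsto vf$ is well defined on the subpresheaf $\langle x\rangle$ generated by $x$, and that it agrees with $u$ on $A\cap\langle x\rangle$. It then extends $u$ to $A\cup\langle x\rangle$, a contradiction.

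Both cases below use the following observation.

> $(\ast)$ If $f,g$ are as in (b) and $s$ is a section of $f$, then $gs$ is an automorphism of $P$.

Indeed, $xgs=xfs=x\notin A$. So $gs$ is a surjective endomorphism of the finite semilattice $P$.

**Case 1: $P$ is a chain.** Then $P\cong[n]$, and the hypothesis on $p$ gives a lift $v$ of $x$ satisfying (a). To prove (b), we show that $f=g$ for any $f,g$ as in (b).

Let $s(i)$ be the largest element of the fibre $f^{-1}(i)$, namely the join of that fibre. If $i\le j$, then $f(s(i)\vee s(j))=j$, so $s(i)\le s(j)$. Thus $s$ is a section of $f$ in $\mathcal C$, and $\mathrm{id}_Q\le sf$ pointwise. A finite chain has no nontrivial automorphism, so $gs=\mathrm{id}$ by $(\ast)$. Hence $g\le gsf=f$. By symmetry, $f=g$.

**Case 2: $P$ is not a chain.** Take $b$ as in Lemma 4. Let $Z\subseteq X^I$ be the image of the transpose $P\to X^I$ of $xh_b$. Let $\pi\colon P\to Z$ be the resulting epimorphism, and let $H\colon I\times Z\to X$ be evaluation. Thus
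$$
H\circ(I\times\pi)=xh_b .
$$
Consider the open box
$$
U=\bigl(I\times\pi(\partial P)\bigr)\cup\bigl(\{1\}\times Z\bigr)\ \subseteq\ I\times Z .
$$
It is the image under $I\times\pi$ of $(I\times\partial P)\cup(\{1\}\times P)$. So Lemma 4 gives $H(U)\subseteq x(\partial P)\subseteq A$. Since $p$ is a fibration, $uH\colon U\to E$ extends to a map $w\colon I\times Z\to E$ with $pw=H$. Put
$$
v=w(0,-)\circ\pi .
$$
Then $pv=xh_b(0,-)=x$. Condition (a) holds because $w=uH$ on $\{0\}\times\pi(\partial P)$.

Finally, let $f,g$ be as in (b). Choose a section $s$ of $f$, and put $c=s(b)$. Then $f(c)=b$. Also $g(c)=b$, because the automorphism $gs$ fixes $b$. By (1),
$$
xh_b(I\times f)=xf\,h_c=xg\,h_c=xh_b(I\times g).
$$
After transposition this says $\pi f=\pi g$. Hence $vf=vg$. ∎

## 4. Filling horns

**Lemma 6.** *Every fibration lifts against $\Lambda_k[n]\subset[n]$ for all $n\ge1$ and $0\le k\le n$.*

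*Proof.* Write $\Lambda=\Lambda_k[n]$. After pulling back, we have a fibration $p\colon E\to[n]$ and a section $u$ over $\Lambda$, which we must extend to $[n]$.

It suffices to find, for some $b\in[n]$, a lift $w$ of $h_b$ over the open box
$$
V=(I\times\Lambda)\cup(\{1\}\times[n])
$$
with $w(0,-)=u$. Indeed, $w$ then extends to a lift over $I\times[n]$, whose restriction to $\{0\}\times[n]$ is the required section.

*Suppose $k>0$.* By (2), $h_k$ maps $I\times F_i$ into $F_i$ for $i\ne k$. It also maps $\{1\}\times[n]$ into $F_0\subseteq\Lambda$. So $h_k(V)\subseteq\Lambda$, and we take $w=uh_k$.

*Suppose $k=0$.* Put $h=h_1$ and $D=\bigcup_{i\ge2}F_i$, so that $\Lambda=F_1\cup D$. By (2), $h$ maps $I\times D$ into $D$. So $uh$ is defined on the open box $(I\times D)\cup(\{0\}\times\Lambda)$, and it extends to a lift $w\colon I\times\Lambda\to E$ of $h$.

It remains to extend $w$ over $\{1\}\times[n]$. Let $r\colon[n]\to[n]$ send $1$ to $0$ and fix all other elements. Composition with $r$ maps $[n]$ into $F_1$, is the identity on $F_1$, and maps $D$ into $D$. Moreover, $h(1,rf)=h(1,f)$ for all $f\colon Q\to[n]$.

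Therefore $f\mapsto w(1,rf)$ is a lift of $h(1,-)$ defined on all of $[n]$. It agrees with $w(1,-)$ on $F_1$, where $rf=f$. It also agrees with $w(1,-)$ on $D$, where
$$
w(1,rf)=uh(1,rf)=uh(1,f)=w(1,f).
$$
So it extends $w$ to $V$. ∎

## 5. Proof of the theorem

Let $\mathcal W$ be the class of maps that $T$ sends to weak homotopy equivalences. It satisfies 2-out-of-3 and is closed under retracts. Call a map a *trivial fibration* if it lifts against all monomorphisms. Call a map *anodyne* if all fibrations lift against it.

**Factorizations.** Take $M$ as in (S2). Monomorphisms of presheaves are closed under pushouts, transfinite composites and retracts. So $M$ generates the weak factorization system (monomorphisms, trivial fibrations).

A map $E\to X$ lifts against the box inclusion determined by $A\subseteq B$ and $\epsilon$ exactly when the map $E^I\to X^I\times_XE$, formed using evaluation at $\epsilon$, lifts against $A\subseteq B$. So the box inclusions on members of $M$ detect fibrations. They therefore generate a weak factorization system (anodyne maps, fibrations).

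**The trivial fibrations are the fibrations in $\mathcal W$.** Trivial fibrations are fibrations, since box inclusions are monomorphisms. Now let $p$ be any fibration. By Lemmas 2 and 6 and the adjunction $L\dashv T$, the map $Tp$ is a Kan fibration. Hence
$$
\begin{aligned}
p\in\mathcal W
&\iff Tp\text{ lifts against all }\partial\Delta^n\subset\Delta^n &&\text{by (S1)}\\
&\iff p\text{ lifts against all }\partial[n]\subset[n] &&\text{by Lemma 2}\\
&\iff p\text{ is a trivial fibration} &&\text{by Proposition 5.}
\end{aligned}
$$

**The anodyne maps are the monomorphisms in $\mathcal W$.** The functor $T$ preserves limits and colimits, and $TI=\Delta^1$. So it sends box inclusions to simplicial box inclusions, which are trivial cofibrations by (S1). By the description of the left class in (S2), every anodyne map is then a monomorphism in $\mathcal W$.

Conversely, let $m$ be a monomorphism in $\mathcal W$. Factor it as $m=pj$, with $j$ anodyne and $p$ a fibration. By 2-out-of-3, $p\in\mathcal W$, so $p$ is a trivial fibration and lifts against $m$. Hence $m$ is a retract of $j$, and is anodyne.

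This establishes the model structure.

**The Quillen equivalences.** The functor $T$ preserves cofibrations and weak equivalences, so it is left Quillen. By definition of $\mathcal W$, a map $X\to NK$ is a weak equivalence if and only if its transpose
$$
TX\to TNK\cong K
$$
is one. So $T\dashv N$ is a Quillen equivalence [Ho, Definition 1.3.12].

Likewise, $T$ preserves fibrations and weak equivalences, so it is right Quillen. A map $LK\to X$ is a weak equivalence if and only if its transpose $K\cong TLK\to TX$ is one. So $L\dashv T$ is a Quillen equivalence. ∎

## 6. Remarks

**Size.** Cavallo and Sattler work with $\kappa$-small presheaves for a strongly inaccessible cardinal $\kappa$. Our proof needs no such cardinal. Interpreting it in the universe of $\kappa$-small sets gives their formulation.

**Sources of the ingredients.** Several steps adapt known ideas.

- The homotopy $h_b$ with $b$ the top element, and its invariance under automorphisms, appear in [CS, Lemma 7.4].
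- The use of image size and projectivity in Lemma 3 parallels the well-foundedness argument of [CS, §A.2.1]. Passing to an idempotent power is a standard device for finite semigroups.
- Case 1 of Proposition 5 is the Eilenberg–Zilber argument [GZ, §II.3], run with largest sections.
- In Lemma 6, the case $k>0$ is the usual retraction of a prism onto a simplex [GZ, §IV.2]. The forward-then-backward filling for $k=0$ is modelled on [CS, §4.2.2].

**Two connections.** With both connections, all monotone maps are allowed, and Lemma 1 fails: a monotone bijection $[1]^2\to[3]$ has no monotone section. We make no claim about that case, which is listed as open in [CS26].

## References

[ACCRS] S. Awodey, E. Cavallo, T. Coquand, E. Riehl and C. Sattler, *The equivariant model structure on cartesian cubical sets*, Adv. Math. (2026), doi:10.1016/j.aim.2026.110965; arXiv:2406.18497.

[Aw] S. Awodey, *Cartesian cubical model categories*, arXiv:2305.00893.

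[BD] F. Borceux and D. Dejean, *Cauchy completion in category theory*, Cahiers Topologie Géom. Différentielle Catég. 27 (1986), 133–146.

[Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

[CMS] E. Cavallo, A. Mörtberg and A. W. Swan, *Unifying cubical models of univalent type theory*, CSL 2020.

[CS] E. Cavallo and C. Sattler, *Relative elegance and Cartesian cubes with one connection*, Canad. J. Math. (2025), doi:10.4153/S0008414X25101466; arXiv:2211.14801.

[CS26] E. Cavallo and C. Sattler, *Eliminating reversals from cubical type theories*, LICS 2026; arXiv:2605.15080.

[GZ] P. Gabriel and M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[HK] A. Horn and N. Kimura, *The category of semilattices*, Algebra Universalis 1 (1971), 26–38.

[Ho] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

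[Q] D. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, Springer, 1967.

[Sa17] C. Sattler, *The equivalence extension property and model structures*, arXiv:1704.06911.

[Sa18] C. Sattler, *Idempotent completion of cubes in posets*, arXiv:1805.04126.

[SW] T. Streicher and J. Weinberger, *Simplicial sets inside cubical sets*, Theory Appl. Categ. 37 (2021); arXiv:1911.09594.
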